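\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\mathrm{d}}
\begin{document}
\title{Closed-form Lagrangians from the Jacobi last multiplier:\\
a classification for $\ddot x+b(x)\dot x^2+c(x)x=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nucci and Tamizhmani obtained infinitely many Lagrangians of the equation
$\ddot x+b(x)\dot x^2+c(x)x=0$ by multiplying one Jacobi last multiplier by
functions of the energy. We determine exactly when there are other
multipliers in closed form. We allow any analytic dependence on $t$ and $x$,
and put no bound on the degree in the velocity. A further multiplier
algebraic in the velocity exists if and only if a polynomial one does. This
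happens for two explicit families of equations, and we list all their
polynomial and algebraic multipliers. A further multiplier elementary in the
velocity exists precisely for a third explicit family, which contains the
first two. For all remaining equations, among them those of Duffing and of
the pendulum, the hierarchy of Nucci and Tamizhmani contains every
Lagrangian that is elementary in the velocity.
\end{abstract}

\section{Introduction}
To find a Lagrangian of a second-order ordinary differential equation is the
same as to find a Jacobi last multiplier \cite{Jacobi}, \cite{Whittaker}.
Locally there are as many multipliers as first integrals, so their existence
is never in doubt. What is in doubt is which of them can be written down.
Many have been constructed from an ansatz, for instance in \cite{CN}.
Recently Demina and Nechitailo \cite{DN} classified the Li\'enard equations
whose multipliers come from a class of invariants quadratic in the velocity.

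Musielak et al.\ \cite{MRS} found one Lagrangian of the equation
\begin{equation}
\ddot x+b(x)\dot x^2+c(x)x=0. \label{eq}
\end{equation}
Nucci and Tamizhmani \cite{NT} observed that (\ref{eq}) has the multipliers
\begin{equation}
M_1\Psi(E),\qquad M_1=e^{2P_b},\qquad P_b=\int b\,\dd x, \label{hier}
\end{equation}
where $E$ is the energy and $\Psi$ is arbitrary. These are all the
multipliers that do not contain $t$ (compare \cite{CS}). Hence any other
multiplier corresponds to a time-dependent first integral of a particle on a
line.

Such integrals have been studied when they are polynomial in the velocity.
Integrals of ladder type were classified in degrees three and four in
\cite{Marquette}; see also \cite{EKK}. Integrals of the form $t-B(x,\dot x)$
were found in every degree in \cite{GKNN}. Marquette, Sajedi and Winternitz
\cite{MSW} derived the equations for the potential, up to degree five, for
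the ladder, Heisenberg and conformal types. Grigoriev and Tsiganov \cite{GT}
treated power potentials by Chebyshev's theorem on binomial differentials.

Here we remove the restrictions on the degree, on the type and on the
potential, and we go beyond polynomials. Theorem~\ref{thm1} lists all the
multipliers of (\ref{eq}) that are polynomial or algebraic in the velocity.
Theorem~\ref{thm2} gives a necessary and sufficient condition for a
multiplier outside (\ref{hier}) to be elementary in the velocity. To our
knowledge neither classification was known.

In section 2 we recall the link between multipliers and Lagrangians, prove
four properties of the first integrals of (\ref{eq}), and work out two
families of examples. In section 3 we prove the two theorems and apply them
to particular equations. Section 4 contains a consequence for
superintegrable systems and some remarks on the scope of the results.

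\section{The method of the last multiplier}
All functions are analytic and may be complex valued. All statements are
local, and we shrink the domain whenever necessary. We assume
$c\not\equiv0$, since otherwise (\ref{eq}) is a free particle in the
variable $y$ defined below.

A function $L(t,x,\dot x)$ is a Lagrangian of (\ref{eq}) if
\[
\frac{\dd}{\dd t}L_{\dot x}-L_x=M\,(\ddot x+b\dot x^2+cx),\qquad
M=L_{\dot x\dot x}\not\equiv0 .
\]
The functions $M$ that occur are the last multipliers, that is, the products
$M_1I$ with $I$ a nonzero first integral. Each of them determines $L$ up to
a total derivative \cite{NT}, \cite{Whittaker}. If $M$ is regular at
$\dot x=0$, then
\begin{equation}
L=\int_0^{\dot x}(\dot x-\xi)M(t,x,\xi)\,\dd\xi-\int M(t,x,0)\,c(x)x\,\dd x
+\frac{\dd}{\dd t}g(t,x). \label{lag}
\end{equation}

A function is \emph{polynomial} or \emph{algebraic in the velocity} if it is
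so in $\dot x$, with arbitrary functions of $(t,x)$ as coefficients. It is
\emph{elementary in the velocity} if it is built from $\dot x$ and functions
of $(t,x)$ by finitely many algebraic operations, exponentials and
logarithms. If $L$ has one of these properties, so has $M$.

Put
\begin{equation}
y=\int e^{P_b}\dd x,\qquad w=\int e^{2P_b}c(x)x\,\dd x,\qquad
v=e^{P_b}\dot x,\qquad E=\tfrac12v^2+w .
\end{equation}
Equation (\ref{eq}) describes a particle with position $y$, velocity $v$ and
potential $w$. Where $c(x)x\neq0$ we can write
\[
y=Y(w),\qquad f=Y'(w)=\frac{e^{-P_b}}{c(x)x}.
\]
Our conditions will be conditions on $Y$. Unless otherwise stated we use
$(t,w,E)$ as coordinates. Then $\partial_wv=-1/v$, $\partial_Ev=1/v$, and
the derivative along the motion is
\begin{equation}
D=\partial_t+\frac vf\,\partial_w,\qquad Dv=-\frac1f .
\end{equation}
An \emph{integral} is a solution of $DI=0$. If $I$ is an integral, so is
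$I_t$. For $a\in\C$ let $p_a=\sqrt{2(a-w)}$, and define
\begin{equation}
\Phi=\{w^n,\ p_a^{-2n-1}:\ n\geq0,\ a\in\C\},\qquad
\cS=\C(w)+\sum_{a\in\C}\C(w)\,p_a ,
\end{equation}
where all sums are finite. Products of the $p_a$ over distinct sets of
values $a$ are linearly independent over $\C(w)$. In particular $p_ap_{a'}$
does not belong to $\cS$ if $a\neq a'$.

Let $k$ be the algebraic closure of the field of meromorphic functions of
$(t,w)$ on a ball. Let $k_0$ be the corresponding field for functions of $w$
alone. Finitely many of their elements are always holomorphic on a smaller
domain. Let $\C(\Gamma)$ be a finite extension of $\C(E)$, with compact
Riemann surface $\Gamma$. Then $F=k(\Gamma)(v)$ is a function field of one
variable over $k$, on which $\partial_t,\partial_w,\partial_E$ act. We sort
its places by the value $e$ that $E$ takes there.
\begin{itemize}
\item A place is \emph{fixed} if $e\in\C\cup\{\infty\}$. There $\partial_t$
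and $\partial_w$ act on the coefficients of Puiseux series in $E-e$ or
$1/E$, so they do not lower the order.
\item A place is \emph{turning} if $e=w$. There $v$ is a local parameter.
\item Any other place is \emph{moving}. There $E-e$ is a local parameter,
and $e\in k$ is not constant.
\end{itemize}
Nonzero elements of $\C(\Gamma)$ are units at turning and moving places. The
same terms apply with $k_0$ in place of $k$. We shall need four properties.

\medskip\noindent
{\bf (a)} \emph{A nonzero integral $I\in F$ has order $0$ at every turning
place. If it has order $n\neq0$ at a moving place, then $I_t$ has order
$n-1$ there.}

At a turning place $D$ lowers a nonzero order by exactly one, because
$Dv=-1/f$. This proves the first claim. At a moving place the coefficient of
$(E-e)^{n-1}$ in $DI=0$ gives $e_t+(v/f)e_w=0$, where $v\neq0$. As $e$ is
not constant, $e_t\neq0$. This proves the second.

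\medskip\noindent
{\bf (b)} \emph{If an integral is algebraic over $k(v)$, the coefficients of
its minimal polynomial are integrals. The integrals in $k(v)$ with $I_t=0$
are the elements of $\C(E)$.}

The first claim is Bruns' classical argument: apply $D$ to the monic minimal
equation, and an equation of lower degree results. For the second, write
$I=\alpha+v\beta$ with $\alpha,\beta\in k(E)$. Both terms are annihilated by
$\partial_t$ and $\partial_w$, so $\alpha$ and $2(E-w)\beta^2$ lie in
$\C(E)$. The latter would have odd order at $E=w$ unless $\beta=0$.

\medskip\noindent
{\bf (c)} \emph{For $\Lambda\in k[v]$, the solutions $A\in k[v]$ of
$DA=\Lambda A$ of degree at most $n$ form a complex vector space of
dimension at most $\binom{n+2}2$. Any three integrals in $k(v)$ are
algebraically dependent over $\C$.}

The first claim is the analogue of the bound for relative Killing tensors
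\cite{Kruglikov}. In the coordinates $(t,y,v)$ we have
$D=\partial_t+v\partial_y-f^{-1}\partial_v$. Given finitely many solutions,
take as origin of $(t,y)$ a point where all coefficients are holomorphic.
Consider a nonzero linear combination of them, and its Taylor term of lowest
degree $m$ in $(t,y)$. This term is annihilated by $\partial_t+v\partial_y$.
It is therefore $r(v)(y-vt)^m$, with $r$ a polynomial of degree at most
$n-m$. Hence the dimension is at most $\sum_{m=0}^n(n-m+1)=\binom{n+2}2$.

If $A/Q$ is an integral in lowest terms, then $Q\,DA=A\,DQ$, so $Q$ divides
$DQ$. Thus three integrals $I_1,I_2,I_3$ have a common denominator $Q$ with
$DQ=\Lambda Q$, $\Lambda\in k[v]$. The $\binom{N+3}3$ polynomials
$Q^NI_1^{n_1}I_2^{n_2}I_3^{n_3}$ with $n_1+n_2+n_3\leq N$ satisfy
$DA=N\Lambda A$. Their degrees are at most $dN$, with $d$ independent of
$N$. For large $N$ they are linearly dependent.

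\medskip\noindent
{\bf (d)} \emph{Let $\cR$ be either $\{0\}$ or $\cS$. Suppose that
$\beta,\eta\in k_0(E)$ satisfy
\begin{equation}
\partial_w(v\beta)=\frac{f-\eta}v. \label{res}
\end{equation}
Suppose also that the poles of $\beta$ lie in $\C\cup\{\infty\}$, and that
the Laurent coefficients of $\eta$ at every point of $\C\cup\{\infty\}$ lie
in $\cR$. Then $Y$ is a finite sum of terms $\phi\int(s/\phi)\,\dd w$ with
$\phi\in\Phi$, $s\in\cR$, each with its own constant of integration.}

We apply the residue theorem to $\beta\,\dd E$. At $E=a$ and at $E=\infty$
respectively,
\[
\frac1v=\sum_{n\geq0}\nu_n\,p_a^{-2n-1}(E-a)^n,\qquad
\frac1v=\sum_{n\geq0}\mu_n\,w^nE^{-n-1/2},
\]
with numerical coefficients and $\mu_0\neq0$. Let $\gamma_{a,n}$ be the
coefficient of $(E-a)^{-n-1}$ in $v\beta$ at $E=a$. Let $\gamma_n$ be the
coefficient of $E^{n-1/2}$ in $v\beta$ at infinity. By (\ref{res}),
\[
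\gamma_{a,n}'\in p_a\cR\quad(n\geq0),\qquad
\gamma_n'\in\cR\quad(n\geq1),\qquad \gamma_0'-\mu_0f\in\cR .
\]
The coefficient of $E^{-1}$ in $\beta=(v\beta)/v$ at infinity equals the sum
of the residues at the finite poles. This gives the identity of finite sums
\[
\sum_{n\geq0}\mu_nw^n\gamma_n=\sum_a\sum_{n\geq0}\nu_np_a^{-2n-1}\gamma_{a,n}.
\]
The first term on the left is $\mu_0^2Y$ plus a primitive of an element of
$\cR$. Every other term has the stated form, and (d) follows.

\subsection{Two families of examples}
\subsubsection{Example I}
Let $a_1,\dots,a_r$ be distinct, and let $p_j$ be a branch of $p_{a_j}$.
Since $p_j'=-1/p_j$, we have
\begin{equation}
D\log(v\mp p_j)=\mp\, p_j'/f . \label{dlog}
\end{equation}
Suppose that
\begin{equation}
\lambda Y=m_1p_1+\dots+m_rp_r+\text{const}, \tag{I}
\end{equation}
where $\lambda\neq0$ and the $m_j$ are positive integers. We may take their
greatest common divisor to be $1$. By (\ref{dlog}),
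\begin{equation}
Z_\pm=e^{\pm\lambda t}\prod_{j=1}^r(v\mp p_j)^{m_j}
\end{equation}
are integrals polynomial in the velocity. The harmonic oscillator is the
case $r=1$. Relation (I) is what the periodic dressing chain \cite{VS}
becomes when its derivative terms are dropped, and we do not claim these
potentials as new; see \cite{EKK}, \cite{Marquette}.

\subsubsection{Example II}
To each $\phi\in\Phi$ we attach a function $\tau_\phi$ with
$\partial_w\tau_\phi=\phi'/v$:
\begin{equation}
\tau_{w^n}=-n\int_0^v\Bigl(E-\frac{\xi^2}2\Bigr)^{n-1}\dd\xi,\qquad
\tau_{p_a^{-2n-1}}=\frac{(-1)^n}{(2n-1)!!}\,
\frac{\partial^n}{\partial a^n}\,\frac{v}{2(E-a)p_a}. \label{tauphi}
\end{equation}
The first formula is checked by differentiation. The second follows from
$\partial_w(v/p_a)=2(E-a)/(vp_a^3)$. In both cases
$\tau_\phi\in v\phi\,\C(w,E)$. Suppose that
\begin{equation}
Y=\kappa_1\phi_1+\dots+\kappa_N\phi_N,\qquad
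\kappa_i\in\C,\quad\phi_i\in\Phi. \tag{II}
\end{equation}
With $\tau=\sum\kappa_i\tau_{\phi_i}$, the function $T=t-\tau$ is an
integral rational in $v$.

Let $a_j$ be the values of $a$ that occur in (II), let $p_j=p_{a_j}$, and
let $p_j^{1-2n_j}$ be the lowest power of $p_j$ that occurs. The finite
poles of $\tau$ are $v=\pm p_j$, and they have order $n_j$. Their polar
parts in $E-a_j$ have constant coefficients, because $\partial_w\tau=f/v$ is
regular there. As $\tau$ is odd in $v$, these polar parts are $\pm q_j(E)$
for some $q_j\in\C(E)$. Put
\begin{equation}
P=\prod_j(E-a_j)^{n_j},\qquad q=\sum_jq_j,\qquad
Z=PT,\qquad G=P\,(T^2-q^2),
\end{equation}
with $P=1$ and $q=0$ if $Y$ is a polynomial. At each finite pole of $\tau$,
one of the factors $T\pm q$ is regular. Hence $Z$ and $G$ are integrals
polynomial in the velocity. Polynomial $Y$ is the case of \cite{GKNN}, and
monomial $Y$ is that of \cite{GT}, where squaring is also used to lower the
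degree of an integral.

For instance, the equation $x^2\ddot x+x\dot x^2+1=0$ has $w=x$,
$v=x\dot x$ and $Y=w^2/2$. Thus $Z=t+xv+v^3/3$, and (\ref{lag}) with
$M=x^2Z$ gives
\[
L=\tfrac12tx^2\dot x^2+\tfrac16x^4\dot x^3+\tfrac1{60}x^5\dot x^5-tx .
\]

\section{Application of the method to equation (\ref{eq})}
Recall that a multiplier lies outside the hierarchy (\ref{hier}) exactly
when it depends on $t$.

\begin{theorem}\label{thm1}
The following are equivalent:
\begin{enumerate}
\item[\rm(i)] equation (\ref{eq}) has a time-dependent multiplier algebraic
in the velocity;
\item[\rm(ii)] it has a time-dependent multiplier polynomial in the
velocity;
\item[\rm(iii)] $Y$ satisfies {\rm(I)} or {\rm(II)}.
\end{enumerate}
Conditions {\rm(I)} and {\rm(II)} exclude each other. The multipliers
polynomial or algebraic in the velocity are the nonzero functions in the
following table.
\begin{center}
\begin{tabular}{l|l|l}
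 & polynomial & algebraic, with $\Psi$ an algebraic function\\ \hline
{\rm(I)} & $M_1\,\C[E,Z_+,Z_-]$ & $M_1\Psi(E,Z_+)$\\
{\rm(II)} & $M_1\,\C[E,Z,G]$ & $M_1\Psi(E,Z)$\\
otherwise & $M_1\,\C[E]$ & $M_1\Psi(E)$
\end{tabular}
\end{center}
\end{theorem}

\begin{theorem}\label{thm2}
Equation (\ref{eq}) has a time-dependent multiplier elementary in the
velocity if and only if
\begin{equation}
Y=\sum_{i=1}^N\phi_i\int\frac{s_i}{\phi_i}\,\dd w,\qquad
\phi_i\in\Phi,\quad s_i\in\cS. \tag{III}
\end{equation}
\end{theorem}

Condition (II) is the case $s_i=0$ of (III), and (I) is a case with $N=1$
and $\phi_1=1$.

\subsection{Polynomial multipliers}
Examples I and II show that (iii) implies (ii), and (ii) plainly implies
(i). We now prove that (ii) implies (iii). By (c), the integrals in $k[v]$
of degree at most $n$ form a finite-dimensional space $W_n$, on which
$\partial_t$ acts. If the action is not zero, then $W_n$ contains either an
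eigenvector with nonzero eigenvalue or an element with $J_t\neq0=J_{tt}$.

Suppose first that $J\neq0$ and $J_t=\lambda J$ with $\lambda\neq0$. By (a),
$J$ vanishes only at fixed places, so its roots are of the form $v=\pm p_a$.
Using $(v-p_a)(v+p_a)=2(E-a)$, we can write
\[
J=e^{\lambda t}\alpha(w)R(E)\prod_{j=1}^r(v-p_j)^{m_j},
\]
with $R\in\C[E]$ and distinct $a_j$. By (\ref{dlog}), the equation $DJ=0$
reads
\[
\lambda f+v\,\frac{\alpha'}\alpha-\sum_jm_jp_j'=0 .
\]
Hence $\alpha$ is constant and (I) holds.

Suppose next that $J_t\neq0=J_{tt}$. By (b), $J_t\in\C(E)$, so $J/J_t$ is an
integral in $k(v)$ whose derivative in $t$ is $1$. We claim that
\begin{equation}
\text{an integral $T\in k(v)$ with $T_t=1$ exists only if (II) holds.}
\label{claim}
\end{equation}
Indeed, $t-T$ does not depend on $t$ and satisfies $\partial_w(t-T)=f/v$.
Its odd part $v\beta$ satisfies the same equation. By (a) the poles of $T$
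are fixed, and so are those of $\beta$. Now (d) with $\cR=\{0\}$ gives (II).
This proves that (ii) implies (iii).

We turn to the polynomial column of the table. The functions $w^n$
($n\geq0$) and $p_a^{2n+1}$ ($n\in\mathbb Z$) are linearly independent over
$\C$. Hence (I) and (II) exclude each other. For the same reason the data in
(I) are unique, up to changing the signs of $\lambda$ and of all the $p_j$
together.

In case (I), the computation above therefore shows that every eigenvector of
$\partial_t$ has the form $R(E)Z_\pm^n$ with $n\geq0$. There is no Jordan
chain. Indeed, if $J_t=\mu J+J_0$ with $J_0$ an eigenvector of eigenvalue
$\mu$, then $(J/J_0)_t=1$, contrary to (\ref{claim}). So the polynomial
integrals form $\C[E,Z_+,Z_-]$.

In case (II), $\partial_t$ is nilpotent on every $W_n$. Let $J$ be a
polynomial integral, of degree $n$ in $t$. By (b) and induction on $n$, we
have $J=\Psi(T)$ with $\Psi\in\C(E)[X]$ of degree $n$. The leading
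coefficient of $\Psi$ is $R=\partial_t^nJ/n!\in\C[E]$.

All the functions $\Psi^{(i)}(T)=\partial_t^iJ$ are regular at $v=\pm p_j$,
and so is $T\pm q$. By Taylor's formula, all $\Psi^{(i)}(q)$ and
$\Psi^{(i)}(-q)$ are regular at $E=a_j$. Put $m=\lceil n/2\rceil$. Then $R$
is the sum of the residues at $X=\pm q$ of
\[
\frac{\Psi(X)}{(X-q)^m(X+q)^{n+1-m}} .
\]
Each residue is a linear combination of terms $\Psi^{(i)}(\pm q)\,q^{-l}$
with $l\geq m$. Since $q$ has a pole of order $n_j$ at $a_j$, the polynomial
$P^m$ divides $R$. (If $P=1$ there is nothing to prove.) Subtracting
$RP^{-m}G^{\lfloor n/2\rfloor}Z^{n-2\lfloor n/2\rfloor}$ from $J$ lowers its
degree in $t$. By induction, $J\in\C[E,Z,G]$.

In all other cases $\partial_t$ vanishes on every $W_n$, and (b) gives
$\C[E]$.

\subsection{Algebraic multipliers}
We prove that (i) implies (ii). The argument is modelled on the classical
analysis of first-order equations without movable branch points.

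By (b), there is an integral $I\in k(v)$ with $I_t\neq0$. Let $C$ be the
algebraic closure of $\C(E)$. Then $I$ is transcendental over $C$, and $I_t$
is algebraic over $C(I)$ by (c). So $K=C(I,I_t)$ is the function field of a
smooth projective curve $\mathcal X$ over $C$. Its elements are integrals,
and $\partial_t$ is a rational vector field on $\mathcal X$.

The field $K$ lies in the union of the fields $F$. Turning and moving places
are unramified in this union. They therefore define discrete valuations of
it, which are trivial on $C$. Call a point of $\mathcal X$ \emph{reached} if
it is the centre of one of these valuations.

Suppose that some point is not reached. Choose $J\in K\setminus C$ whose
only pole is that point. As an element of some $F$, the function $J$ has
only fixed poles. The same is then true of the coefficients of its minimal
polynomial over $k(v)$. These are integrals by (b), and they do not all lie
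in $\C(E)$, because $J\notin C$. Multiplying one of them by a polynomial in
$E$, we obtain a time-dependent integral in $k[v]$. This is (ii).

It remains to show that not every point can be reached. Let $z$ be a local
parameter at a reached point, and let $n>0$ be its order at the
corresponding place. By (a), the order of $z_t$ is $n-1$. This order is a
multiple of $n$, since $z_t\in K$. So $n=1$ and $z_t$ is a unit. If every
point is reached, the vector field $\partial_t$ thus has neither zeros nor
poles, and $\mathcal X$ has genus one. Hence there is $\wp\in K\setminus C$
with
\[
\wp_t^2=4\wp^3-g_2\wp-g_3,\qquad g_2,g_3\in C,\qquad g_2^3\neq27g_3^2 .
\]
Choose $\Gamma$ so that $\wp\in F$ and $g_2,g_3\in\C(\Gamma)$.
Differentiating in $t$ gives
\[
g_2=12\wp^2-2\wp_{tt},\qquad \wp=\frac{\wp_{ttt}}{12\wp_t}.
\]
Since $\partial_t$ does not lower the order at a fixed place, $\wp$ is
regular at every fixed place, and so are $g_2$ and $g_3$. Thus $g_2$ and
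$g_3$ have no poles on $\Gamma$, and they are constants.

Consequently $\rho\,\dd E$, with $\rho=\wp_E/\wp_t$, is the pull-back of the
regular differential of an elliptic curve over $k$. It is therefore a
regular differential of $F/k$. Its trace is a regular differential of the
rational field $k(v)$, and so vanishes. Hence
$\operatorname{Tr}_{F/k(v)}\rho=0$.

On the other hand, applying $\partial_E$ to $D\wp=0$ gives
$D\wp_E=-\wp_w/(fv)=\wp_t/v^2$. So $D\rho=v^{-2}$. The trace commutes with
$D$, and we obtain $0=[F:k(v)]\,v^{-2}$, a contradiction.

Finally, (b) and (c) show that every integral algebraic in the velocity is
algebraic over $\C(E,Z_+)$ in case (I), and over $\C(E,Z)$ in case (II). In
the remaining cases it is algebraic over $\C(E)$, by (b) and the equivalence
just proved. This completes the proof of Theorem~\ref{thm1}.\qed

\subsection{Elementary multipliers}
Assume (III). It is enough to find a function $\tau(w,E)$, elementary in the
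velocity, with $\partial_w\tau=f/v$. Then $M_1(t-\tau)$ is the required
multiplier. By linearity we may suppose that $Y=\phi g$ with $g'=s/\phi$.
With $\tau_\phi$ as in (\ref{tauphi}),
\[
\frac fv-\partial_w(g\tau_\phi)=\frac sv-\frac{s\,\tau_\phi}\phi .
\]
The right-hand side is a sum of terms, each rational in $E$, $w$, $v$ and a
single $p_a$. The substitution $z=v+p_a$, $v-p_a=2(E-a)/z$ makes $w$, $v$
and $p_a$ rational in $z$. So each term has an elementary primitive in $w$,
with coefficients algebraic in $E$. This proves sufficiency.

For necessity we use two results of differential algebra. Let $(K,\delta)$
be a differential field of characteristic zero.
\begin{itemize}
\item \cite[\S5.1]{Bronstein} Let $\theta$ be a logarithm or an exponential
of an element of $K$, transcendental over $K$. If $K(\theta)$ has more
constants than $K$, then it has a constant of the form $\theta-g$ or
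$\theta^n/g$ respectively, with $g\in K$ and $n\neq0$.
\item (Strong Liouville theorem \cite[\S5.5]{Bronstein}.) If $h\in K$ has a
primitive in an elementary extension of $K$, then
$h=\delta R+\sum\chi_i\,\delta u_i/u_i$. Here $R\in K$, the $\chi_i$ are
algebraic over the constants of $K$, and $u_i\in K(\chi_1,\chi_2,\dots)$.
\end{itemize}

\emph{Step 1: $f/v$ has an elementary primitive.} We follow an idea of
Prelle and Singer \cite{PS}. Let a time-dependent integral lie in a tower of
fields of functions $K_0\subset K_1\subset\dots\subset K_n$. Here $K_0$
consists of the functions rational in $v$, and $K_{i+1}=K_i(\theta)$ with
$\theta$ algebraic, a logarithm or an exponential. Each $K_i$ is closed
under $\partial_t$ and $\partial_w$. If $K_0$ contains a time-dependent
integral, then (III) holds by Theorem~\ref{thm1}. Otherwise let $K_{i+1}$ be
the first field that contains one, and let $C_i$ be the field of integrals
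in $K_i$. It is annihilated by $\partial_t$.

The element $\theta$ is transcendental over $K_i$, since otherwise all
integrals in $K_{i+1}$ would be algebraic over $C_i$. So there is an
integral $\vartheta=\theta-g$ or $\vartheta=\theta^n/g$. The field $K_{i+1}$
is algebraic over $K_i(\vartheta)$, whose integrals form $C_i(\vartheta)$.
Hence all integrals in $K_{i+1}$ are algebraic over $C_i(\vartheta)$, and
$\vartheta_t\neq0$.

Put $\Theta=\vartheta$ in the logarithmic case and $\Theta=\log\vartheta$ in
the exponential case. Then $\Theta_t$ is a nonzero integral that lies in
$K_i$, so $\Theta_{tt}=0$. Thus $T=\Theta/\Theta_t$ is an elementary
integral with $T_t=1$, and hence $\partial_wT=-f/v$. Freezing $t$ at a
generic value, we obtain a primitive of $f/v$ with respect to $\partial_w$
that is elementary over $k_0(v)$.

\emph{Step 2: the poles are fixed.} By (b), the constants of
$(k_0(v),\partial_w)$ form $\C(E)$. Apply Liouville's theorem, choose
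$\Gamma$ so that all $\chi_i\in\C(\Gamma)$, and put $F=k_0(\Gamma)(v)$. As
usual, we may take the $\chi_i$ linearly independent over $\mathbb Q$. Let
$\iota$ be the automorphism $v\mapsto-v$ of $F$ over $k_0(\Gamma)$. Taking
odd parts under $\iota$, we get
\begin{equation}
\frac fv=\partial_w(v\beta)+\sum_i\chi_i\frac{\partial_wu_i}{u_i},\qquad
\beta\in k_0(E),\quad u_i\in F,\quad u_i\,\iota(u_i)=1 . \label{liou}
\end{equation}

At a moving place, $f/v$ is regular and the sum has at most a simple pole. A
pole of $v\beta$ would produce a multiple pole of $\partial_w(v\beta)$, so
$v\beta$ is regular. The simple pole of the sum must then be absent, which
means that $\sum_i\operatorname{ord}(u_i)\chi_i$ vanishes at the place. This
element of $\C(\Gamma)$ is therefore zero, and all
$\operatorname{ord}(u_i)=0$.

A turning place is invariant under $\iota$, so the $u_i$ are units there.
Then $f/v$ and the sum have at most simple poles. A pole of $v\beta$ would
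produce a pole of $\partial_w(v\beta)$ of order at least three. So $v\beta$
is regular there, and $\beta$ is regular at $E=w$.

Thus the poles of $\beta$ and the divisors of the $u_i$ are fixed.

\emph{Step 3: no products of square roots occur.} Let $u$ be one of the
$u_i$, and put $h=v\,\partial_wu/u$. Let $a_1,\dots,a_r$ be the finite
values of $E$ on the divisor of $u$, and let $\ell=\C(w)(p_1,\dots,p_r)$.

The places over $a_j$ are given by the expansions
$v=\pm p_j\bigl(1+2(E-a_j)/p_j^2\bigr)^{1/2}$, so they are defined over
$\C(w)(p_j)$. The places over $\infty$ are given by
$v=\pm\sqrt{2E}\,(1-w/E)^{1/2}$, so they are defined over $\C(w)$. Hence the
divisor of $u$ is defined over $\ell$. Riemann--Roch spaces commute with
extension of the constant field, so $u=\kappa u_0$ with $\kappa\in k_0$ and
$u_0\in\ell(\Gamma)(v)$. Therefore
\[
U=u^2=u/\iota(u)=u_0/\iota(u_0)\in\ell(\Gamma)(v).
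\]
Since $h=v\,\partial_wU/(2U)$ is invariant under $\iota$, it lies in
$\ell(\Gamma)$.

Let $\epsilon_j$ be the automorphism of $\ell(\Gamma)(v)$ that changes the
sign of $p_j$ and fixes $w$, $v$, $\C(\Gamma)$ and the other $p_l$. The
$\epsilon_j$ commute with each other, with $\iota$ and with $\partial_w$. If
$j\neq l$, each place in the divisor of $U$ is invariant under $\epsilon_j$
or under $\epsilon_l$. It follows that
\[
\frac{U\;\epsilon_j\epsilon_l(U)}{\epsilon_j(U)\,\epsilon_l(U)}
\]
has neither zeros nor poles, and so lies in $\ell$. Its product with its
image under $\iota$ is $1$, so it equals $\pm1$. Taking logarithmic
derivatives, we find $(1-\epsilon_j)(1-\epsilon_l)h=0$ for all $j\neq l$.
In the basis of $\ell(\Gamma)$ over $\C(w)(\Gamma)$ formed by the products
of the $p_j$, this says that
\[
h\in\C(w)(\Gamma)+\sum_jp_j\,\C(w)(\Gamma).
\]
So the Puiseux coefficients of $h$ at every point of $\Gamma$ lie in $\cS$.

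The same is then true of $\eta=\sum_i\chi_i\,v\,\partial_wu_i/u_i$. By
(\ref{liou}), $\eta=f-v\,\partial_w(v\beta)$ belongs to $k_0(E)$. Property
(d) with $\cR=\cS$ now gives (III). This completes the proof of
Theorem~\ref{thm2}.\qed

\subsection{Particular equations}
In many cases condition (III) can be checked at sight.

\begin{corollary}\label{cor1}
If $f$ is an algebraic function of $w$, then equation (\ref{eq}) has a
time-dependent multiplier elementary in the velocity if and only if
$f\in\cS$.
\end{corollary}

\begin{proof}
If $f\in\cS$, then (III) holds with $\phi_1=1$. Conversely, (III) gives
$f=\sum_i\bigl(s_i+\phi_i'\int(s_i/\phi_i)\,\dd w\bigr)$. Each $s_i/\phi_i$
is a sum of terms $r(w)\delta$, where $r$ is rational, $\delta$ is a product
of at most two of the $p_a$, and $\phi_i\delta\in\cS$. The field
$\C(w,\delta)$ has genus zero. So a primitive of $r\delta$ is an element of
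$\C(w)\delta$ plus a linear combination of logarithms of algebraic
functions. Hence
\[
f=\sigma_0+\sum_j\sigma_j\log A_j,\qquad\sigma_0,\sigma_j\in\cS,
\]
with $A_j$ algebraic. We may take the logarithms linearly independent over
$\C$ modulo constants. No nontrivial combination of them is then algebraic,
since its differential is nonzero and has only simple poles. By Ostrowski's
theorem (primitives that are algebraically dependent over the base field
have a nontrivial constant linear combination in it), they are algebraically
independent over $\overline{\C(w)}$. So $f=\sigma_0$.
\end{proof}

\emph{The pendulum.} Here $b=0$ and $c(x)x=\sin x$, so
$f=(1-w^2)^{-1/2}\notin\cS$. Every Lagrangian elementary in the velocity has
its multiplier in (\ref{hier}).

\emph{Polynomial forces.} The same conclusion holds when $b=0$ and $c$ is a
nonconstant polynomial, as in Duffing's equation. Indeed $w$ has degree
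$d\geq3$ in $x$, so $f$ behaves like $w^{1/d-1}$ at infinity. Elements of
$\cS$ have only integer and half-integer exponents there.

\emph{The Mathews--Lakshmanan oscillator.} For
$(1+\kappa x^2)\ddot x-\kappa x\dot x^2+\omega^2x=0$ with
$\kappa\omega\neq0$, we find
\[
w=\frac{\omega^2x^2}{2(1+\kappa x^2)},\qquad
f=\frac{\omega}{(\omega^2-2\kappa w)\sqrt{2w}}\in\cS .
\]
There is a time-dependent elementary multiplier. There is no algebraic one,
because $Y$ contains a logarithm.

\emph{Euler's equation.} The equation $2x\ddot x+\dot x^2=\alpha$ with
$\alpha\neq0$, treated in \cite{NT}, has $Y$ proportional to $w^{3/2}$.
Again there is a time-dependent elementary multiplier and no algebraic one.

\emph{Arbitrarily high degree.} Let $m_1,m_2>0$, and put $A=m_1+m_2$ and
$B=m_2-m_1$. The equation
\[
\ddot x-\frac{2B}{x(Ax^2+B)}\,\dot x^2+\frac{x(x^4-1)}{(Ax^2+B)^2}=0
\]
has $y=Ax-B/x$ and $w=(x^2+x^{-2})/2$. So $\mathrm iY=m_1p_{-1}+m_2p_1$,
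where the subscripts of $p$ are the values $a=\mp1$. There is always a
time-dependent elementary multiplier. There is an algebraic one if and only
if $m_1/m_2$ is rational. If $m_1$ and $m_2$ are coprime integers, the first
polynomial Lagrangian outside the hierarchy has degree $m_1+m_2+2$ in
$\dot x$. No computation up to a fixed degree could therefore replace
Theorem~\ref{thm1}.

\section{Final remarks}
Theorem~\ref{thm1} also applies to classical superintegrable systems that
separate in Cartesian coordinates. These have been investigated order by
order; see \cite{MP}, \cite{MSW}, \cite{YEP}. The following statement covers
all orders.

\begin{corollary}
Let $E_i=v_i^2/2+w_i(y_i)$, $i=1,2$, with $w_i$ analytic and not constant.
The Hamiltonian $E_1+E_2$ has a first integral polynomial in $v_1,v_2$ and
functionally independent of $E_1,E_2$ if and only if one of the following
holds: both potentials satisfy {\rm(II)}, or both satisfy {\rm(I)} with
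$\lambda_1/\lambda_2$ rational. In particular both potentials are then
algebraic functions.
\end{corollary}

\begin{proof}
Let $X_1,X_2$ be the Hamiltonian vector fields of $E_1,E_2$. The polynomial
integrals of bounded degree form a finite-dimensional space, by the standard
bound for Killing tensors. The operator $X_2=-X_1$ acts on this space, and
an integral $J$ is independent of $E_1,E_2$ exactly when $X_2J\neq0$. If
such an integral exists, there is therefore a nonzero one with
$X_2J=\mu J$ and $\mu\neq0$, or one with $X_2J\neq0=X_2^2J$.

Substitute in $J$ a generic solution of the second degree of freedom. This
gives a polynomial integral of the first, with $J_t=\mu J$ or with
$J_t\neq0=J_{tt}$ respectively. The two degrees of freedom can be exchanged,
with $-\mu$ in place of $\mu$. By section 3.1, either both potentials
satisfy (I) and $\mu\in\mathbb Z\lambda_1\cap\mathbb Z\lambda_2$, or both
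satisfy (II).

For the converse, eliminate $t$ as in \cite{GT}, \cite{MSW}. In case (II)
take $P_1P_2(\tau_1-\tau_2)$. In case (I) take
$Z_{1,+}^{n_1}Z_{2,\mp}^{n_2}$, where $n_1,n_2$ are positive integers with
$n_1\lambda_1=\pm n_2\lambda_2$.
\end{proof}

When $b$ and $c$ are real, the real and imaginary parts of a multiplier
satisfy the multiplier equation. Both theorems then decide the existence of
real multipliers as well, provided that complex constants are allowed in
(I)--(III).

Theorem~\ref{thm2} is a statement about multipliers. When (III) fails, it
excludes every elementary Lagrangian outside the hierarchy. When (III)
holds, the Lagrangian is obtained by two further quadratures, and we do not
claim that these are elementary. Coefficients $b,c$ that are merely smooth,
and multipliers that are Liouvillian but not elementary, are not treated
here.

\end{document}
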